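\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\G}{\Gamma_{p,q}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hth}{\hat\theta}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pv}[1]{\vec{#1}^{\,\pm1}}

\title{Multivariate Quadratic Transformations and Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Rains's quadratic transformations of the elliptic interpolation kernel to Selberg densities on a disconnected double cover of the multiplicative group. The basic transformation holds for every such cover that induces an isogeny of elliptic curves, in every dimension and for every balanced choice of parameters. This gives eight families of identities, one of which is Rains's dual Littlewood transformation. We also add four transformations to his list Q1--Q7. The proofs transport identities between different integral realizations of the same $q$-difference cohomology.
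\end{abstract}

\section{Introduction}

In \cite{R18}, Rains proved ten multivariate quadratic transformations that he had conjectured in \cite{R12} under the names L1--L3 and Q1--Q7. Two special cases had been proved by van de Bult \cite{vdB}. The transformations L1--L3 have a common shape. If $\cK_c$ is the interpolation kernel in $N+N$ variables and $v_0v_1v_2v_3=(pq/c^2)^2$, then
\begin{multline}\label{shape}
\int\cK_c(\vec z;\vec w)\,\delta(\vec z;v_0,\dots,v_3)\\
=\prod_{0\le r\le3}\G(cv_r\pv w)\int\cK_c(\vec z;\vec w)\,\delta(\vec z;pq/c^2v_0,\dots,pq/c^2v_3).
\end{multline}
Up to a change of variables, $\delta$ is an elliptic Selberg density with bases $(t^2;p,q)$, $(t;p,q^2)$ or $(t^{1/2};p^{1/2},q^{1/2})$. The transformations Q1--Q7 equate integrals against these three densities with integrals against other Selberg densities. Our purpose is to extend both lists.

The Selberg density is an infinite product of binomials $1-x$. Lift $p$, $q$, $t$, the parameters and the variables to a double cover of the group $\C^*$, and replace $1-x$ by a function that vanishes at the identity but not at the other point over $1$. On the connected cover this function is $1-x^{1/2}$, and we obtain the density of L3. On the disconnected cover $\C^*\times\{\pm1\}$, every quantity is even or odd, and we keep only the even binomials. If $p$ and $q$ are both even, no isogeny of elliptic curves results. Otherwise we may assume by symmetry that $p$ is odd. There are then four choices for the parities of $q$ and $t$, and each has an untwisted and a twisted form.

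The untwisted form with $q$ and $t$ even is L2, with $p$ and $q$ exchanged. Our main result, Theorem~\ref{thm:L}, is that \eqref{shape} holds in all eight cases, with no restriction on the dimension or on the balanced lifts of the $v_r$. For example, when $N=2n$ and $\vec z=(\vec x,\vec y)$, one may take $\delta$ to be
\begin{multline*}
\Delta_S^{(n)}(\vec x;v_0,v_1,pv_2,pv_3;pt;p^2,q)\,\Delta_S^{(n)}(\vec y;pv_0,pv_1,v_2,v_3;pt;p^2,q)\\
\times\prod_{1\le i,j\le n}\frac{\Gamma_{p^2,q}(tx_i^{\pm1}y_j^{\pm1})}{\Gamma_{p^2,q}(px_i^{\pm1}y_j^{\pm1})}.
\end{multline*}
Our second result, Theorem~\ref{thm:Q}, gives the analogues of Q1--Q7 for the new covers. The kernel is a product of gamma functions when $\vec w$ is a geometric progression of step $t$, so both theorems contain identities with completely explicit integrands.

When $p$ and $q$ are both odd, our gamma functions are the lens space (rarefied) gamma functions of order two \cite{BNY}. Their beta integrals and linear transformations are due to Spiridonov \cite{Sp} and Kels and Yamazaki \cite{KY}, and we claim nothing new for the univariate case of \eqref{shape} on those covers. The case of odd $t$ was suggested by the conjectures of Lee, Rains and Warnaar \cite{LRW} on partitions with empty $2$-core. Their Koornwinder parameters $\pm q^{1/2},\pm t^{1/2}$ reappear, with $p$ and $q$ exchanged, in our transformation Q11.

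We use two ideas from \cite{R18}. One is that an identity whose expansion in $p$ has polynomial coefficients need only be checked on a Zariski dense set. The other is that on such a set it may become a statement about an elliptic curve, independent of how the curve is presented; this is how Rains deduces L3 from L2. His statements are finite sums. Ours say that a function is exact in the $q$-difference de Rham cohomology that Ito and Noumi \cite{IN19}, following Aomoto, attach to the Selberg density. The new point is that this cohomology also controls the integrals on the covers.

We do not reprove Rains's theorems: L2 and Q3--Q5 are our input. We do not treat covers with $p$ and $q$ both even, and we do not claim that the list in Theorem~\ref{thm:Q} is exhaustive.

Section~2 defines the densities. Section~3 develops the cohomology and evaluates the six-parameter integrals that we need. The two theorems are proved in Sections~4 and~5.

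\medskip\noindent\textbf{Notation.}
Put $(x;q)=\prod_{j\ge0}(1-q^jx)$, $\theta_p(x)=(x;p)(p/x;p)$, $\theta_p(x;q)_k=\prod_{0\le j<k}\theta_p(q^jx)$ and
\[
\G(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.
\]
Several arguments, a sign $\pm$, or a tuple inside an argument denote a product. Thus $\G(u\pv z)=\prod_i\G(uz_i)\G(u/z_i)$. \emph{Symmetric} means invariant under permutations and inversions of the variables. A \emph{monomial} is a root of unity times a product of rational powers of the parameters and variables. Parameters are generic unless stated otherwise.

The elliptic Selberg density is
\begin{multline}\label{sel}
\Delta_S^{(N)}(\vec z;u_1,\dots,u_{2M};t;p,q)=\frac{((p;p)(q;q)\G(t))^N}{2^NN!}\\
\times\prod_{i<j}\frac{\G(tz_i^{\pm1}z_j^{\pm1})}{\G(z_i^{\pm1}z_j^{\pm1})}
\prod_i\frac{\prod_r\G(u_rz_i^{\pm1})}{\G(z_i^{\pm2})}\frac{dz_i}{2\pi\sqrt{-1}z_i}.
\end{multline}
It is \emph{balanced} if $t^{2N-2}\prod_ru_r=(pq)^{M-2}$. Integrals are taken over unit circles when the parameters are small, and are otherwise defined by analytic continuation.

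We often write parameters as $p^\gamma\xi$, with $\gamma$ a fixed rational number. A function is \emph{regular} in a set of such variables $\xi$ if it is holomorphic in a root of $p$ at $p=0$, its Taylor coefficients are Laurent polynomials in the $\xi$, and its constant term is a nonzero function of $q$ and $t$ alone. Products and quotients of regular functions are regular. For $0<\gamma<1$ the function $\G(p^\gamma\xi)$ is regular, and its logarithm has no term independent of $\xi$.

We need the following known facts.
\begin{enumerate}
\item[(F1)] \cite[Theorem~6.1 and Section~10]{R10}. For $|p|,|q|,|t|<1$, the integral of \eqref{sel} is holomorphic as long as no $t^iu_ru_s$ with $0\le i<N$ and $r<s$ has the form $p^{-j}q^{-k}$, $j,k\ge0$. This remains true if a symmetric holomorphic theta function is inserted. For $M=3$ the balanced integral equals
\begin{equation}\label{eval}
\prod_{0\le i<N}\Big(\G(t^{i+1})\prod_{r<s}\G(t^iu_ru_s)\Big).
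\end{equation}

\item[(F2)] \cite[Theorems~3.1 and~3.7]{R18}. The kernel $\cK_c(\vec z;\vec w)=\cK^{(N)}_c(\vec z;\vec w;t;p,q)$ is symmetric in $\vec z$ and in $\vec w$, and is invariant under $\vec z\leftrightarrow\vec w$ and under $p\leftrightarrow q$. It is holomorphic on the unit torus if $|pq|<|t|<1$ and $|c|<1$. If $c=p^\gamma c_0$ with $0<\gamma<1/2$, and $|t|^{1/2}<|z_i|<|t|^{-1/2}$, its recursive integral formula shows that it is regular in $c_0$ and $\vec w$, locally uniformly in $\vec z$.

\item[(F3)] \cite[Proposition~3.3]{R18}. If $c^2=t^{N-1}ab$ and $w_i=aq^{\lambda_i}t^{N-i}/c$ for a partition $\lambda$, then
\[
\cK_c(\vec z;\vec w)=\frac{\G(a\pv z,b\pv z)}{\prod_{1\le i\le N}\G(t^{1-i}c^2,t^i)}\,R^*_\lambda(\vec z;a,b;q,t;p).
\]
The interpolation function $R^*_\lambda$ of \cite{R06} is symmetric and $p$-elliptic, with $R^*_0=1$, and $\theta_p(q^{-\lambda_1}b\pv z;q)_{\lambda_1}R_\lambda^*$ is holomorphic. It is defined by vanishing conditions on $\C^*/p^\Z$ and normalized by a product of theta functions. Hence it changes only by a monomial independent of $\vec z$ if $a$, $b$, $q$, $t$ are multiplied by powers of $p$, or if $\vec z$, $a$, $b$ are all multiplied by $p^{1/2}$.

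\item[(F4)] (Braid relation \cite[Proposition~2.12 and Section~3]{R18}.) If $c^2e^2u_0u_1=pq$, then
\begin{multline*}
\int\cK_c(\vec w;\vec x)\cK_e(\vec w;\vec y)\Delta^{(N)}_S(\vec w;u_0,u_1;t;p,q)\\
=\G(cu_0\pv x,cu_1\pv x,eu_0\pv y,eu_1\pv y)\,\cK_{ce}(\vec x;\vec y).
\end{multline*}

\item[(F5)] (L2 \cite[Theorem~7.1]{R18}, with $p$ and $q$ exchanged.) Equation \eqref{shape} holds for $\delta=\Delta_S^{(N)}(\vec z;v_0,\dots,v_3;t;p^2,q)$.
\end{enumerate}

\section{Coloured densities}

A \emph{coloured number} is an element $x$ of the group $\C^*\times\{\pm1,\pm\sqrt{-1}\}$. Its two components are its value and its colour $\chi(x)$. Ordinary functions, including the kernel, see only the value. We call $x$ \emph{even} if $\chi(x)=1$ and \emph{odd} if $\chi(x)=-1$, and write $\epsilon(x)=0$ or $1$ accordingly. Let $\iota$ be the odd number of value $1$.

From now on $p$ is odd, each of $q$ and $t$ is even or odd, and $P=p^2$. Put $[x]=1-x$ for even $x$ and $[x]=1$ for odd $x$, and define
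\[
\hG(x)=\prod_{i,j\ge0}\frac{[p^{i+1}q^{j+1}/x]}{[p^iq^jx]},\qquad \hth(x)=\theta_P(p^{\epsilon(x)}x).
\]
For $q$ even, $\hG(x)=\Gamma_{p^2,q}(p^{\epsilon(x)}x)$. For $q$ odd, $\hG(x)$ is $\Gamma_{p^2,q^2}(x,pqx)$ if $x$ is even and $\Gamma_{p^2,q^2}(px,qx)$ if $x$ is odd. In all cases
\[
\hG(qx)=\hth(x)\hG(x),\qquad\hG(x)\hG(pq/x)=1,\qquad\hG(x)\hG(\iota x)=\G(x).
\]

Let $X$ be the set of numbers of colour $\pm1$ (the \emph{untwisted} case) or of colour $\pm\sqrt{-1}$ (the \emph{twisted} case). For $z_i,u_r\in X$, define $\hD(\vec z;u_1,\dots,u_{2M})$ by \eqref{sel}, with $\hG$ in place of $\G$ and $\prod_{j\ge1}[p^j][q^j]$ in place of $(p;p)(q;q)$. Each $z_i$ is integrated over both unit circles of $X$. The density is balanced if $t^{2N-2}\prod u_r=(pq)^{M-2}$ as coloured numbers.

Fix $p^{1/2}$. A \emph{lift} of $x$ is a complex number $\tilde x=p^{s(x)}x$, where $s(x)\in\frac12\Z$ and $\exp(\pi\sqrt{-1}s(x))=\chi(x)$. Lifting defines a homomorphism to the elliptic curve $E=\C^*/P^\Z$, and $p$ lies in its kernel. In particular, functions on $E^N$ are functions on $X^N$, and balanced coloured parameters have lifts that are balanced for the bases $(\tilde t;P,\tilde q)$. Note that $\hth(x)/\theta_P(\tilde x)$ is a monomial.

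Consider for a moment an ordinary balanced density with bases $(t;P,q)$. The shift $z_1\mapsto qz_1$ multiplies it by
\[
A(\vec z)=-\frac{H(z_1)}{H(1/qz_1)},\qquad
H(x)=\frac{\prod_r\theta_P(u_rx)}{x\,\theta_P(x^2)}\prod_{j>1}\frac{\theta_P(txz_j^{\pm1})}{\theta_P(xz_j^{\pm1})}.
\]
Balancing gives $H(Px)=(Pqx^2)^{2-M}H(x)$. It follows that $A$ is elliptic in each variable and equals $-1$ whenever $qz_1^2\in P^\Z$. Thus $A$ is determined by its divisor. It therefore depends only on the images of $q$, $t$, $u_r$ in $E$, and it is unchanged if all $z_i$ and $u_r$ are translated by the same $2$-torsion point. So $A$ is well defined for balanced coloured parameters.

\begin{defn}
A \emph{weight} for a balanced density $\hD$ is a symmetric holomorphic function $W$ on $X^N$ such that $z_1\mapsto qz_1$ multiplies $W\hD$ by $A$.
\end{defn}

\begin{lem}\label{lem:weight}
Consider the $2M'=2M+4N-4$ numbers $u_r$, $tz_j^{\pm1}$, $pqz_j^{\pm1}$ with $j>1$. Let $O$ consist of those whose product with $z_1$ is odd, and let $\eta=\epsilon(z_1^2)$. Then the shift condition says that $W(qz_1,z_2,\dots)=\omega W(\vec z)$, where
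\[
\omega=\begin{cases}(qz_1^2)^{(|O|-M')/2+1-\eta},&qz_1^2\text{ even},\\
(qz_1^2)^{-\eta}(pq)^{1-|O|/2}\prod_{u\in O}u,&qz_1^2\text{ odd}.\end{cases}
\]
\end{lem}

\begin{proof}
As a function of $z_1$, the density is a balanced univariate density with the listed parameters. So we may take $N=1$. Put $x=z_1$ and $y=1/qx$. After multiplying $x$ and the $u_r$ by $\iota$ if necessary, $\tilde x=p^{\eta/2}x$ is a lift of $x$. With $F(x)=\prod_r\hth(u_rx)/\hth(x^2)$, the shift multiplies $\hD$ by
\[
\frac{F(x)}{F(y)}\cdot\frac{\hth(y/x)}{\hth(x/y)}.
\]
The last factor is $-y/x$ if $qx^2$ is even and $1$ if it is odd.

Take $\tilde u_r=p^{\epsilon(u_rx)-\eta/2}u_r$, $\tilde y=p^{\epsilon(qx^2)+\eta/2}y$ and $\tilde q=1/\tilde x\tilde y$. Then $\prod\tilde u_r=P^j(P\tilde q)^{M-2}$, where $2j=|O|-M+2-2\eta$ in the even case and $2j=|O|-2\eta$ in the odd case. Dividing one $\tilde u_r$ by $P^j$ restores the balancing, and multiplies $H(\tilde x)/H(\tilde y)$ by $(\tilde x/\tilde y)^j$.

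In the even case the theta functions in $H$ and $F$ coincide, so $\omega=(x/y)^j$. In the odd case the arguments $\tilde y^2$ and $\tilde u_r\tilde y$, for $u_r\in O$, carry an extra factor $P$. Since $|O|$ is even, we get
\[
\omega=(x/py)^{j-1}(p^\eta y^2)^{-1}\prod_{u\in O}uy,
\]
which is the stated expression.
\end{proof}

Now let $v_0,\dots,v_3\in X$ satisfy
\begin{equation}\label{bal}
\chi(v_0)=\chi(v_1),\qquad\chi(v_2)=\chi(v_3),\qquad v_0v_1v_2v_3=(pq/c^2)^2.
\end{equation}
In view of (F3), we count $\cK_c$ as four parameters $a,\iota a,b,\iota b\in X$ whose values satisfy $t^{N-1}ab=c^2$. Up to the order of the $v_r$, \eqref{bal} is exactly the balancing condition for these eight parameters. By a weight for $(c;v_0,\dots,v_3)$ we mean a weight for them.

Call $v_r$ \emph{marked} if its colour is $-1$ or $\sqrt{-1}$. Let $2\nu$ be the number of marked $v_r$, and put
\[
g=c^2(pq)^{-\nu}\prod_{v_r\text{ marked}}v_r.
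\]
In the untwisted case let $n$ be the number of odd $z_i$. In the twisted case let $y_i$ be whichever of $z_i^{\pm1}$ has colour $\sqrt{-1}$, and let $Y=y_1\cdots y_N$.

\begin{prop}\label{prop:list}
The weights for $(c;v_0,\dots,v_3)$ are spanned by the following functions.
\begin{enumerate}
\item[(a)] Untwisted, $q$ even. For $t$ even, the indicator function of $n=0$ if $\nu=0$, that of $n=N$ if $\nu=2$, and none if $\nu=1$. For $t$ odd, the indicator function of $N-2n=1-\nu$.
\item[(b)] Twisted, $q$ even. The functions $\theta_q(\alpha\vec y,q\vec y/g\alpha)$ for $t$ even, and $\theta_q(\alpha Y,qY/g\alpha)$ for $t$ odd, where $\alpha\in\C^*$.
\item[(c)] Untwisted, $q$ odd. The function $g^nt^{-n(N-n)}$ for $t$ even, and $g^n(pq/t)^{-n(N-n)}$ for $t$ odd.
\item[(d)] Twisted, $q$ odd. The function $Y^{1-\nu}$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a) we have $\omega=(qz_1^2)^j$. For $t$ even, $j=\nu$ or $2-\nu$ according as $z_1$ is even or odd. For $t$ odd, $j=\chi(z_1)(N-2n-1+\nu)$. A holomorphic solution vanishes if $j>0$ and is constant in $z_1$ if $j=0$. A negative $j$ occurs only when another variable has a positive one.

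In (b), for $z_1=y_1$, we have $\omega=g/qy_1^2$ for $t$ even and $\omega=g/qY^2$ for $t$ odd. In the first case $W$ is a permutation-invariant theta function of degree two in each $y_i$. In the second, $W$ is invariant under $(y_1,y_2)\mapsto(qy_1,y_2/q)$, so it is a theta function of $Y$ alone.

In (c), $W$ is $q^2$-periodic, hence locally constant. Passing from $n$ to $n+1$ multiplies it by $gt^{2n+1-N}$ or $g(pq/t)^{2n+1-N}$. In (d), $W/Y^{1-\nu}$ is invariant under each shift $z_i\mapsto qz_i$.
\end{proof}

\section{Integration by parts}

Fix a balanced ordinary density with bases $(t;P,q)$ and $M\ge3$. Let $V_m$ be the $(m+1)$-dimensional space of holomorphic functions on $\C^*$ with $h(1/x)=h(x)$ and $h(Px)=(Px^2)^{-m}h(x)$. Choose integers $m_r\ge0$ with sum $m\ge M-2$, and put
\[
\bar u_r=q^{-m_r}u_r,\qquad Q(x)=\prod_r\theta_P(\bar u_rx^{\pm1};q)_{m_r},\qquad
\cF=\frac{\Sym^NV_m}{Q(z_1)\cdots Q(z_N)}.
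\]
This is a space of symmetric elliptic functions containing $1$. We always take the $m_r$ large enough for the functions at hand. Let $\bar H$ be $H$ with $\bar u_r$ in place of $u_r$.

Call a function \emph{exact} if it is the symmetrization of an elliptic function $G$ with the following three properties: $G$ is symmetric in $z_2,\dots,z_N$; the function $G\prod_iQ(z_i)/\bar H(z_1)$ is holomorphic; and
\begin{equation}\label{anti}
A(\vec z)\,G(1/qz_1,z_2,\dots,z_N)=-G(\vec z).
\end{equation}
Like $A$, the space $\cF$ and the notion of exactness depend only on the images of the parameters in $E$, and are compatible with $2$-torsion translations.

The function $\bar H(x)/H(x)Q(x)$ is invariant under $x\mapsto1/qx$. Comparing multipliers, we see that the permitted $G$ are precisely
\begin{equation}\label{G}
G=\frac{\bar H(z_1)\,h(q^{1/2}z_1;z_2,\dots,z_N)}{\prod_iQ(z_i)},\qquad h\in V_{m-M+2}\otimes\Sym^{N-1}V_m.
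\end{equation}
The poles of $\bar H$ are simple and lie on reflection hypersurfaces, so they cancel on symmetrization. Hence exact functions lie in $\cF$. Formula \eqref{G} is a version, with poles of arbitrary order, of the coboundary operator in \cite[Section~3]{IN19}.

\begin{lem}\label{lem:codim}
Suppose that an irreducible analytic family of balanced parameters has a member with $t=1$, with $q$ non-torsion in $E$, and with $u_1u_r\notin P^\Z q^\Z$ for all $r$. Then for generic members, the exact functions have codimension at most $\binom{N+M-3}{N}$ in $\cF$.
\end{lem}

\begin{proof}
By semicontinuity of rank it suffices to treat the given member. At $t=1$ the quotient is $\Sym^N(V_m/\nabla V_{m-M+2})$, where
\[
\nabla h(x)=\bar H(x)h(q^{1/2}x)+\bar H(1/x)h(q^{-1/2}x).
\]
Suppose $\nabla h=0$. Since $\bar H(1/\bar u_1)=0$, setting $x=\bar u_1,q\bar u_1,\dots$ in turn gives $h(q^{j+1/2}\bar u_1)=0$ for all $j\ge0$. So $h=0$. Thus $V_m/\nabla V_{m-M+2}$ has dimension $M-2$.
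\end{proof}

\begin{lem}\label{lem:stokes}
Let $f$ be exact. Then $\int f\Delta_S=0$. If the parameters are lifts of balanced coloured parameters with $|t|<|q|$ and $|q^{-m_r}u_r|<|q|$, then also $\int fW\hD=0$ for every weight $W$.
\end{lem}

\begin{proof}
Up to a monomial on each component, $\hD/\prod Q(z_i)$ is the coloured density with parameters $q^{-m_r}u_r$. Moreover $1/\hG(x^{\pm1})$ is a holomorphic multiple of $\hth(x)$, and these factors cancel the poles of $\bar H$. Hence $GW\hD$ is holomorphic for $1\le|z_1|\le|q|^{-1}$ and $|z_2|=\dots=|z_N|=1$. By \eqref{anti} it changes sign under $z_1\mapsto1/qz_1$, so its integral vanishes by Cauchy's theorem. The same argument applies to $\Delta_S$ on the corresponding open set of parameters, and \eqref{G} lets us continue the result analytically.
\end{proof}

\begin{cor}\label{cor:six}
Let $M=3$, and suppose that no $t^iu_ru_s$ with $0\le i<N$ and $r<s$ lies in $P^\Z q^\Z$. Then the functional $\langle f\rangle=\int f\Delta_S/\int\Delta_S$ on $\cF$ depends only on the images of the parameters in $E$, and is compatible with $2$-torsion translations. In the coloured situation of Lemma~\ref{lem:stokes},
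\[
\int fW\hD=\langle f\rangle\int W\hD .
\]
\end{cor}

\begin{proof}
For generic parameters, the two lemmas show that $\langle f\rangle$ is the unique constant for which $f-\langle f\rangle$ is exact. The general case follows by continuity, using (F1).
\end{proof}

The rest of this section is used only in Section~5. It concerns two situations, in each of which $W$ is a weight by Lemma~\ref{lem:weight}.
\begin{enumerate}
\item[(A)] Untwisted, $q$ even, $t$ odd, and $\sum_r\chi(u_r)=4(N-2n)$. Here $W$ is the indicator function of having exactly $n$ odd variables.
\item[(B)] Twisted, $q$ odd, and half of the $u_r$ have each colour. Here $W=1$.
\end{enumerate}

\begin{lem}\label{lem:contig}
In case (A) or (B), multiply the $u_r$ by even powers of $q$, preserving the balancing. Let $f$ be the elliptic function by which the lifted density is multiplied. Then $W\hD$ is multiplied by $f$ times a monomial independent of $\vec z$.
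\end{lem}

\begin{proof}
On each component in the support of $W$, the two multipliers differ by a monomial. Since $W$ is a weight both before and after the change, this monomial is invariant under $z_i\mapsto qz_i$, so it is constant on the component. It is also symmetric, and the components in the support form a single orbit under permutations and inversions.
\end{proof}

In case (B), the next evaluation is a form of Spiridonov's rarefied Selberg integral \cite{Sp}. We prove both cases by the method of \cite{IN17}.

\begin{prop}\label{prop:eval}
In case (A) or (B) with $M=3$, the integral $Z_N=\int W\hD$ is given by \eqref{eval} with $\hG$ in place of $\G$.
\end{prop}

\begin{proof}
We may assume $|t|<|q|$. Put $u_r=p^{1/6}\xi_r$. Both sides are regular in the $\xi_r$; the constant term of $Z_N$ is nonzero because its integrand is nonnegative for $0<q,t<1$. Let $\kappa$ be the ratio of the two sides.

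Replace $(u_r,u_s)$ by $(q^2u_r,q^{-2}u_s)$. By Lemma~\ref{lem:contig}, Corollary~\ref{cor:six} and \eqref{eval}, the two sides are multiplied by the same product of theta functions, up to a monomial. So $\kappa$ is multiplied by a monomial. This monomial tends to $1$ as $p\to0$, hence equals $1$. The Taylor coefficients of $\kappa$ are thus Laurent polynomials invariant under all these shifts, and $\kappa$ is independent of the values of the $u_r$.

Order the parameters so that $u_1u_2$ is even. In case (A), take $u_1$ and $u_2$ of a colour shared by at least three parameters. Let $u_1u_2\to1$ with $|u_1|,|u_2|\uparrow1$. The contour is pinched at $z_i=u_1^{\pm1}$. Only one variable contributes at a time, because the density has double zeros on $z_i=z_j^{\pm1}$. The $2N$ equal residues give
\[
\frac{Z_N(u_1,\dots,u_6)}{\hG(u_1u_2)}\longrightarrow\hG(t)\prod_{r\ge3}\hG(u_1u_r,u_2u_r)\,Z_{N-1}(tu_1,tu_2,u_3,\dots,u_6).
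\]
The new integral is again of type (A) or (B). The product satisfies the same recursion, since its factors $\hG(t^{N-1}u_ru_s)$ with $3\le r<s$ cancel in pairs. By induction, $\kappa=1$.
\end{proof}

\section{The general Littlewood transformation}

Let $(c;v_0,\dots,v_3)$ satisfy \eqref{bal}, and let $\rho$ be the even number of value $pq/c^2v_0v_2$. The values of $\rho v_0,v_1/\rho,\rho v_2,v_3/\rho$ are the four numbers $pq/c^2v_r$. These parameters have the same $\nu$ and $g$ as the $v_r$, hence the same weights.

\begin{thm}\label{thm:L}
Let $N\ge1$, let $q$ and $t$ have any parities, and let $X$ be twisted or untwisted. Then for every weight $W$ for $(c;v_0,\dots,v_3)$,
\begin{multline}\label{L}
\int\cK_c(\vec z;\vec w)\,W(\vec z)\,\hD(\vec z;v_0,v_1,v_2,v_3)\\
=\prod_{0\le r\le3}\G(cv_r\pv w)\int\cK_c(\vec z;\vec w)\,W(\vec z)\,\hD(\vec z;\rho v_0,v_1/\rho,\rho v_2,v_3/\rho).
\end{multline}
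The contours are unit circles when $|pq|<|t|<1$, $|c|<1$, $|w_i|=1$ and $|pq/c^2|<|v_r|<1$.
\end{thm}

We first show that L2 forces a certain function to be exact. In the next lemma all parameters are uncoloured. Fix a partition $\lambda$ and an even integer $k\ge2$, suppose that
\begin{equation}\label{fam}
c^2=t^{N-1}ab,\qquad c^2u_0u_2=c^2u_1u_3=pq^{1-k},\qquad w_i=aq^{\lambda_i}t^{N-i}/c,
\end{equation}
and put
\begin{equation}\label{Theta}
\Theta(\vec z)=\frac{\theta_p(cu_0\pv w;q)_k}{\theta_p(cu_1\pv w;q)_k}\cdot\frac{\theta_P(u_1\pv z,u_3\pv z;q)_k}{\theta_P(u_0\pv z,u_2\pv z;q)_k}.
\end{equation}

\begin{lem}\label{lem:exact}
For generic parameters subject to \eqref{fam}, the function $f=(1-\Theta)R^*_\lambda(\vec z;a,b;q,t;p)$ is exact for the balanced density
\begin{equation}\label{dens}
\Delta_S^{(N)}(\vec z;q^ku_0,u_1,q^ku_2,u_3,a,pa,b,pb;t;P,q).
\end{equation}
\end{lem}

\begin{proof}
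By (F3), $f\in\cF$. Apply (F5) with $(v_0,\dots,v_3)=(q^ku_0,u_1,q^ku_2,u_3)$. The transformed parameters are $u_2,q^ku_3,u_0,q^ku_1$, and the gamma prefactor is the first fraction in \eqref{Theta}. So (F5) says that $f$ integrates to zero against \eqref{dens}.

Let $\ell_j$ denote integration against \eqref{dens} after $(u_0,u_2)$ has been replaced by $(P^ju_0,P^{-j}u_2)$. This substitution preserves \eqref{fam}. It also preserves $\Theta$, since for $j=1$ it multiplies both numerator and denominator by $(Pu_0/u_2)^{-2kN}$. Hence $\ell_j(f)=0$ for all $j$. Each $\ell_j$ kills the exact functions, and these have codimension at most $N+1$ by Lemma~\ref{lem:codim}. It therefore suffices to show that $\ell_0,\dots,\ell_N$ are linearly independent on $\cF$ for one member of the family.

Put $\upsilon_r=q^{k/2}u_r$, so that $c^2\upsilon_0\upsilon_2=c^2\upsilon_1\upsilon_3=pq$, and put
\[
\Psi(\vec z)=\frac{\theta_P(u_1\pv z,u_3\pv z;q)_{k/2}}{\theta_P(\upsilon_0\pv z,\upsilon_2\pv z;q)_{k/2}},\qquad
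\psi(x)=\frac{\theta_P(\upsilon_3x^{\pm1})}{\theta_P(\upsilon_1x^{\pm1}/q)}.
\]
Multiplication by $\Psi$ changes the first four parameters of \eqref{dens} into the $\upsilon_r$. With $e_l$ the elementary symmetric polynomials, the functions $f_l=\Psi\,e_l(\psi(z_1),\dots,\psi(z_N))$, $0\le l\le N$, lie in $\cF$.

Choose generic $p,a,b,\upsilon_0,\upsilon_3\in(0,1)$ with $p<ab\upsilon_3$, take $q>0$ small, and let $t\uparrow1$. All contours in $\ell_j(f_l)$ are then unit circles. The cross factors in \eqref{sel} are bounded and tend to $1$ almost everywhere. After a normalization depending only on $j$, we obtain
\[
\ell_j(f_l)\longrightarrow\binom Nl\mu_j^{\,l},
\]
where $\mu_j$ is the mean of $\psi$ for the positive univariate density with parameters $P^j\upsilon_0$, $\upsilon_1$, $P^{-j}\upsilon_2$, $\upsilon_3$, $a$, $pa$, $b$, $pb$.

The ratio of the $(j+1)$st of these densities to the $j$th is
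\[
\theta_q(\alpha x^{\pm1})/\theta_q(\beta x^{\pm1}),\qquad\alpha=P^j\upsilon_0,\quad\beta=pab\,\alpha,
\]
and $q^{1/2}<\beta<\alpha<1$ because $q$ is small. This ratio is a nonconstant even elliptic function of degree two, real on the unit circle. It is therefore strictly monotone on the upper semicircle. By continuity in $(\alpha,\beta)$, the direction does not depend on $j$. The function $\psi$ is strictly monotone there for the same reason. By Chebyshev's integral inequality, $\mu_0,\dots,\mu_N$ is a strictly monotone sequence. So the limit of $\det(\ell_j(f_l))$ is a nonzero Vandermonde determinant, up to normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Take $W$ from the list in Proposition~\ref{prop:list}. Both sides of \eqref{L} are meromorphic on a connected set of parameters, so it is enough to prove the identity on an open subset. We assume $|t|<|q|$.

\emph{Step 1: $\rho=q^{-k}$ with $k\ge2$ even, and $\vec w$ as in (F3).} Suppose that $a$, $b$ and the $v_r$ are small enough for Lemma~\ref{lem:stokes}. Define coloured $u_r$ by $(v_0,\dots,v_3)=(q^ku_0,u_1,q^ku_2,u_3)$. Their values satisfy \eqref{fam}. Let $\hat\Theta$ be \eqref{Theta} with $\hth$ in place of $\theta_P$. Then \eqref{L} is equivalent to
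\begin{equation}\label{goal}
\int(1-\hat\Theta)\,R^*_\lambda(\vec z;a,b;q,t;p)\,W\hD(\vec z;v_0,\dots,v_3,a,\iota a,b,\iota b)=0.
\end{equation}
Choose lifts with $s(q),s(t)\in\{0,1\}$, $s(u_0)=s(u_1)$ and $s(u_2)=s(u_3)$. Choose any lift $\tilde a$, and define $\tilde b$, $\tilde c$, $\tilde w_i$ so that \eqref{fam} holds for the lifted parameters. Then $\tilde a,p\tilde a,\tilde b,p\tilde b$ are lifts of $a,\iota a,b,\iota b$ in some order. By (F3), lifting changes $R^*_\lambda$ only by a constant factor.

We claim that the function $\tilde\Theta$ formed from the lifts equals $\hat\Theta$ on the support of $W$. Let $\beta=u_1/u_0=u_2/u_3$. Lifting multiplies $\theta_p(x)/\theta_p(\beta x)$ by $\beta^{s(x)}$. The product of the arguments $x=q^jcu_0w_i^{\pm1}$ is $(pu_0/u_2)^{kN}$. So the first fraction in \eqref{Theta} is multiplied by
\[
\beta^{kN(s(u_0)-s(u_2))}.
\]
Next, lifting multiplies $\hth(\beta x)/\hth(x)$ by $\beta^{(\epsilon(x)-s(x))/2}$. So the second fraction is multiplied by
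\[
\beta^{-kN(s(u_0)-s(u_3))+(o_0-o_3)/2},
\]
where $o_r$ counts the odd numbers among the $q^ju_rz_i^{\pm1}$ with $0\le j<k$. It remains to see that $o_0=o_3$. This is clear if $u_0$ and $u_3$ have the same colour. In cases (b), (c), (d) of Proposition~\ref{prop:list}, both counts equal $kN$. In case (a) with different colours we have $\nu=1$, so $N=2n$ on the support of $W$, and again both counts equal $kN$.

This proves the claim. Now \eqref{goal} follows from Lemmas~\ref{lem:exact} and~\ref{lem:stokes}, first for generic parameters and then by continuity.

\emph{Step 2: Zariski density.} Exclude for now case (b) with $\nu\ne1$. Put $c=p^{1/4}c_0$ and $v_r=p^{1/4}\xi_r$, and fix $q,t,c_0,\xi_2,\xi_3$. Then $W$ is independent of $\xi_0$. It is also independent of $p$, except in case (c), where it is a monomial on each component. By (F2), the difference of the two sides of \eqref{L} has a Laurent expansion in $p^{1/4}$ whose coefficients are Laurent polynomials in $\xi_0$ and $\vec w$. By Step~1 they vanish at
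\[
\xi_0=q^{1+k}/c_0^2\xi_2,\qquad w_i=\alpha q^{\lambda_i}t^{N-i}
\]
for all even $k\ge2$, all $\lambda$ and all $\alpha$. These points are Zariski dense, so the difference vanishes.

\emph{Step 3: case (b) with $\nu\ne1$.} Start from \eqref{L} in case (b) with $\nu=1$. Take $p$ small, with $v_0,v_1$ of order $p^{5/8}$ and $c,v_2,v_3$ of order $p^{1/8}$, and put $e^2=v_0v_1/pq$. Multiply both sides by
\[
\cK_e(\vec w;\vec w')\,\Delta_S^{(N)}(\vec w;pq/cv_0,pq/cv_1;t;p,q)
\]
and integrate over $\vec w$. All contours are unit circles, so we may exchange the integrals. On the right, the prefactor changes the two parameters of this density into $cv_2,cv_3$. The braid relation (F4) now applies on both sides. Using
\[
\G(pq\pv z/v)\,\hG(v\pv z)=\hG(\iota pq\pv z/v),
\]
we obtain \eqref{L}, with the same $W$, for the parameters $(ce;\iota pq/v_0,\iota pq/v_1,v_2,v_3)$. All four of these now have the colour of $v_2$, as do the four on the right. The value of $g$ is unchanged: it is $(ce)^2$ if $v_0$ was marked and $(ce)^{-2}$ otherwise. This proves the cases $\nu=0$ and $\nu=2$ on an open set of parameters.
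\end{proof}

\begin{rem}
Case (a) with $t$ even is L2. Case (a) with $t$ odd and $\nu=1$ is the example in the introduction. Its companion with $\nu=0$ lives in dimension $2n+1$. It has $n+1$ variables $x_i$ with parameters $v_r$ and $n$ variables $y_j$ with parameters $pv_r$.
\end{rem}

\section{Quadratic transformations}

Each row of the following table gives parities for $q$ and $t$, a number $d$, an $N$-tuple $\vec x$ depending on integration variables $\vec y$, and a density $\mu(\vec y)$. In the first row $N$ is arbitrary. In the others $N=2n$ and $\vec y=(y_1,\dots,y_n)$.
\[
\begin{array}{l|cc|c|c|l}
&q&t&d&\vec x&\mu\\\hline
\mathrm{Q8}&\text{odd}&\text{even}&t^{1/4}&\vec y&\Delta_S^{(N)}(\vec y;\pm t^{1/4},\pm\sqrt{pq}\,t^{1/4};t^{1/2};p,q)\\
\mathrm{Q9}&\text{odd}&\text{even}&\sqrt{-1}&\pm\sqrt{-\vec y}&\Delta_S^{(n)}(\vec y;1,pq,t,pqt;t^2;p^2,q^2)\\
\mathrm{Q9'}&\text{odd}&\text{odd}&\sqrt{-1}&\pm\sqrt{-\vec y}&\Delta_S^{(n)}(\vec y;1,pq,pt,qt;t^2;p^2,q^2)\\
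\mathrm{Q10}&\text{even}&\text{odd}&\sqrt{-1}&\pm\sqrt{-\vec y}&\Delta_S^{(n)}(\vec y;p,pq,t,qt;t^2;p^2,q^2)\\
\mathrm{Q11}&\text{even}&\text{odd}&q^{-1/4}&q^{\pm1/4}\vec y&\Delta_S^{(n)}(\vec y;\pm p^{1/2},\pm t^{1/2};t;p,q^{1/2})
\end{array}
\]
For each of the three new covers, there is one row for each $d^2\in\{-1,q^{-1/2},t^{1/2}\}$ such that $d^4$ is even. For $q$ odd we use the twisted density with $W=1$. For $q$ even we use the untwisted density, with $W$ the indicator function of having $N/2$ odd variables.

\begin{thm}\label{thm:Q}
Let $v_0,v_1\in X$ have opposite colours, and suppose that the values of the parameters satisfy $v_0v_1=pq/d^4$ and $d^2e^2t_0t_1=pq$. Then for each row of the table,
\begin{multline}\label{Q}
\int\cK_e(\vec x;\vec w)\,\G(t_0\pv x,t_1\pv x,dv_0\pv x,dv_1\pv x)\,\mu(\vec y)\\
=\G(et_0\pv w,et_1\pv w)\int\cK_{de}(\vec z;\vec w)\,\G(dt_0\pv z,dt_1\pv z)\,W\hD(\vec z;v_0,v_1).
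\end{multline}
The contours are unit circles when $|t|<|q|$, $p$ is small, $e$ has order $p^{1/8}$, and $t_0,v_0,v_1$ have order $p^{1/2}$.
\end{thm}

We deduce this from Rains's transformations Q3, Q4 and Q5 \cite[Theorems~7.15, 8.1, 8.16 and~8.10]{R18}. With $p$ and $q$ exchanged, they read as follows.
\begin{enumerate}
\item[(F6)] Let $d$ be $t^{1/4}$, $\sqrt{-1}$ or $q^{-1/4}$, and put $d'=p^{-1/2}d$. Suppose $v_0v_1=q/d'^4$ and $d'^2e^2t_0t_1=pq$. Then \eqref{Q} holds with $d'$ in place of $d$ and $\Delta_S^{(N)}(\vec z;v_0,v_1;t;p^2,q)$ in place of $W\hD$. The tuple $\vec x$ and the bases of $\mu$ are as in the table, but the four parameters of $\mu$ are, respectively,
\[
\{\pm t^{1/4},\pm q^{1/2}t^{1/4}\},\qquad\{1,q,t,qt\},\qquad\{\pm1,\pm t^{1/2}\}.
\]
In the third case the left side has a second term. It is a constant multiple of the same integral in dimension $n-1$, with $\vec x=(q^{\pm1/4}\vec y,\pm q^{1/4})$ and parameters $\pm t,\pm t^{1/2}$.
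\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Put $e=p^{1/8}e_0$, $t_0=p^{1/2}\tau$ and $v_1=p^{1/2}\xi$. Both sides of \eqref{Q} are regular in $e_0,\tau,\xi,\vec w$. Indeed, their constant terms are nonzero by positivity for $0<q,t<1$, and the poles due to a parameter $1$ are cancelled by the zeros of the density. Let $\kappa$ be the ratio of the two sides.

For the three types of $\vec x$, a factor $\G(u\pv x)$ adds one parameter to $\mu$, namely $u$, $-u^2$ or $q^{-1/4}u$. So when $w_i=\alpha q^{\lambda_i}t^{N-i}$, each side is by (F3) an integral of an interpolation function against a balanced ten-parameter density.

\emph{Base points.} Take $\lambda=0$, $v_0=v_1=\sqrt{pq}/d^2$ (in value) and $t_0=\sqrt{pq}\,d$, with $e$ and $\alpha$ generic. On the right, the parameters $v_0,v_1$ together cancel $\G(dt_0\pv z)$. On the left, $t_0$ cancels $dv_0$, and $dv_1$ cancels one parameter of $\mu$. That parameter is $\sqrt{pq}\,t^{1/4}$ in Q8, $p^{1/2}$ in Q11, and $pq$ in the other rows. So both sides are six-parameter integrals, and the one on the right is of type (A) or (B).

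\emph{Shifted points.} Starting from a base point, multiply $v_1$, $t_0$, $e$ by $q^{2k}$, $q^{2k+2l}$, $q^{2m}$ with $k,l,m\ge0$. Adjust $v_0$ and $t_1$ accordingly, and let $\lambda$ be arbitrary. Each pair of parameters that cancelled now contributes a holomorphic theta function. Consider either side of \eqref{Q}, divided by its value at the base point. By Lemma~\ref{lem:contig} and Corollary~\ref{cor:six}, for small $p$ this quotient has the form
\begin{equation}\label{form}
(\text{monomial})\cdot(\text{quotient of finite products of theta functions})\cdot\langle f\rangle .
\end{equation}
Here $\langle\,\cdot\,\rangle$ is the six-parameter functional of the base point, and $f\in\cF$ is the interpolation function times a quotient of theta functions.

\emph{Comparison with (F6).} Let $\sigma=1/2$ for $q$ odd and $\sigma=0$ for $q$ even. Multiplying all coloured variables and parameters in $X$ by $\iota$ does not change \eqref{Q}, so we may assume that $p^\sigma v_0$ is a lift of $v_0$. Apply (F6) with the same $e$ and with
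\begin{gather*}
\tilde q=p^{2\sigma}q,\qquad\tilde t=p^{\epsilon(t)}t,\qquad\tilde t_r=p^{\sigma+1/2}t_r,\qquad\tilde v_r=p^{\sigma+r}v_r\quad(r=0,1),\\
\tilde w_i=p^{\sigma+1/2}\alpha\,\tilde q^{\lambda_i}\tilde t^{N-i}.
\end{gather*}
The number $d$ is unchanged, and both constraints in (F6) hold.

At a base point we have $\tilde v_1=p\tilde v_0$, $d'\tilde t_0\tilde v_0=p\tilde q$ and $d'\tilde v_1=p\tilde q^{1/2}/d$. So the corresponding cancellations occur in (F6). The cancelled parameter of $\mu$ is now $\tilde q^{1/2}t^{1/4}$, $\tilde q$ or $1$. The second term in the third case of (F6) vanishes at base points and at shifted points. To see this, first specialize $\tilde t_0$, so that $\tilde t_0$ and $d'\tilde v_0$ combine into a holomorphic theta function. When $\tilde v_1$ is then specialized, the term contains the factor $\G(d'\tilde v_1q^{1/4})=\G(pq^{1+2k})=0$, and the rest of it is finite by (F1).

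The parameters on the right of (F6) are lifts of those on the right of \eqref{Q}. On the left, the relevant curve is $\C^*/p^{2\Z}$ if $d^2=-1$ and $\C^*/p^\Z$ otherwise. For $q$ odd, the parameters on the left of (F6) and of \eqref{Q} have the same images in this curve. For $q$ even they differ by a $2$-torsion translation. For the parameters of $\mu$, this is the statement that
\begin{align*}
\{1,q,pt,pqt\}&\equiv p\,\{p,pq,t,qt\}&&\bmod p^{2\Z},\\
\{\pm1,\pm(pt)^{1/2}\}&\equiv p^{1/2}\{\pm p^{1/2},\pm t^{1/2}\}&&\bmod p^{\Z}.
\end{align*}
By Corollary~\ref{cor:six} and (F3), the expression \eqref{form} for either side of \eqref{Q} agrees up to a monomial with the expression for the same side of (F6).

The two sides of (F6) are equal. Hence $\kappa$ at a shifted point is a monomial times $\kappa$ at the base point. Since $\kappa$ is regular, the monomial is $1$. The shifted points are Zariski dense in the space of $(e_0,\tau,\xi,\vec w)$, so $\kappa$ depends only on $p$, $q$ and $t$.

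\emph{The constant.} At a base point, \eqref{eval} and Proposition~\ref{prop:eval} express $\kappa$ as a product of gamma functions. Those whose arguments involve $e_0$ or $\alpha$ are regular, and contribute nothing to the part of $\log\kappa$ that is independent of $e_0$ and $\alpha$. Since $\kappa$ does not depend on these variables, we may discard those factors. The factors $\G(t^i)$ from (F3) cancel between the two sides. What remains on the right is $\prod_{1\le i\le N}\hG(t^i)$. What remains on the left comes from the three uncancelled parameters of $\mu$ and from the first factor in \eqref{eval}:
\begin{align*}
\mathrm{Q8}:&\quad\textstyle\prod_{1\le i\le N}\G(\pm t^{i/2},\pm\sqrt{pq}\,t^{i/2}),\\
\mathrm{Q9}:&\quad\textstyle\prod_{1\le i\le n}\Gamma_{p^2,q^2}(t^{2i},pqt^{2i},t^{2i-1},pqt^{2i-1}),\\
\mathrm{Q9'}:&\quad\textstyle\prod_{1\le i\le n}\Gamma_{p^2,q^2}(t^{2i},pqt^{2i},pt^{2i-1},qt^{2i-1}),\\
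\mathrm{Q10}:&\quad\textstyle\prod_{1\le i\le n}\Gamma_{p^2,q^2}(t^{2i},qt^{2i},pt^{2i-1},pqt^{2i-1}),\\
\mathrm{Q11}:&\quad\textstyle\prod_{1\le i\le n}\Gamma_{p,q^{1/2}}(\pm t^i,\pm p^{1/2}t^{i-1/2}).
\end{align*}
By $\G(\pm x)=\Gamma_{p^2,q^2}(x^2)$ and $\G(x)=\Gamma_{p,q^2}(x,qx)$, each of these equals $\prod_{1\le i\le N}\hG(t^i)$ for the parities of its row. So $\kappa=1$.
\end{proof}

\begin{rem}
The symmetry $t\mapsto pq/t$ of the kernel \cite[Proposition~3.5]{R18} exchanges the two covers with $q$ odd, and with them Q9 and Q9$'$. This is why we count four new transformations.
\end{rem}

\end{document}
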